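\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C} \def\R{\mathbb R} \def\Z{\mathbb Z}
\def\RP{\mathbb{RP}} \def\CP{\mathbb{CP}}
\def\a{\alpha} \def\b{\beta} \def\l{\lambda} \def\z{\zeta}
\def\y{\eta} \def\x{\xi} \def\vp{\varphi} \def\G{\Gamma}
\def\cD{\mathcal D} \def\cF{\mathcal F} \def\cH{\mathcal H}
\def\cL{\mathcal L} \def\cM{\mathcal M} \def\cO{\mathcal O}
\def\cR{\mathcal R} \def\cS{\mathcal S} \def\cT{\mathcal T}
\def\cU{\mathcal U} \def\cV{\mathcal V} \def\cW{\mathcal W}
\def\cY{\mathcal Y} \def\cZ{\mathcal Z}
\def\Gm{\mathfrak m} \def\del{\partial}

\begin{document}

\title{Classification of self-dual Zollfrei conformal structures
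with $\a$-surface foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakata gave a twistor correspondence for self-dual Zollfrei conformal
structures with a singular $\a$-surface foliation, near the standard structure
on $S^2\times S^2$. We establish the correspondence with no closeness
assumption on either side. The twistor data are the totally real embeddings of
$\RP^3$ in $\CP^3$ which project to $\RP^2$ from one of their points.
We also prove that every $\a$-surface foliation defined outside a closed set of
zero three-dimensional Hausdorff measure is of Nakata's type, so that it
induces the standard Zoll projective structure. The same class of conformal
structures is characterized by the density of the union of the closed
$\a$-surfaces.
\end{abstract}

\section{Introduction}

A projective structure on a surface is called Zoll when all its geodesics are
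embedded circles. A conformal structure of signature $(++--)$ is called
Zollfrei when the same holds for its null geodesics. C.~LeBrun and L.~J.~Mason
showed that both are governed by holomorphic disks. Near the standard
structures, Zoll projective structures on $S^2$ correspond to totally real
embeddings $\RP^2\to\CP^2$ (\cite{LM02}), and self-dual Zollfrei conformal
structures on $S^2\times S^2$ correspond to totally real embeddings
$\RP^3\to\CP^3$ (\cite{LM07}).

In dimension two much is known far from the standard structure. The twistor
space is always $\CP^2$, F.~Rochon proved that the correspondence is injective
(\cite{Ro}), and LeBrun and Mason constructed the disks for a large open set of
embeddings (\cite{LM10}). In dimension four there are two obstacles. First,
the twistor space of a general structure is only known to be
\emph{diffeomorphic} to $\CP^3$. Second, an embedding need not come from a
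conformal structure: for $S^1$-invariant embeddings, F.~Nakata found a critical
size beyond which the correspondence breaks down (\cite{Na12}).

The two geometries are related locally by the work of M.~Dunajski and S.~West
(\cite{DW}) and of D.~Calderbank (\cite{Ca}), in which a suitable foliation by
$\a$-surfaces induces a projective structure on its leaf space. Nakata
(\cite{Na07}) introduced a global version. He considered families $\cF$ of
closed $\a$-surfaces which all meet a fixed $\b$-surface $S_\infty$ and foliate
its complement. His main theorem describes them by twistor data, inside the
neighborhoods where the correspondence of \cite{LM07} is available.

The first purpose of this paper is to remove this restriction. We prove that
there is a one-to-one correspondence between
\begin{itemize}
\item all isomorphism classes of space-time oriented self-dual Zollfrei
 conformal structures equipped with such a pair $(S_\infty,\cF)$, and
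\item all projective equivalence classes of pairs $(P,\z_0)$, where
 $P\subset\CP^3$ is a totally real embedded $\RP^3$ whose projection from the
 point $\z_0\in P$ is $\RP^2$.
\end{itemize}
Thus neither obstacle occurs in this class. For instance, every odd function
on $S^3$, however large, defines a self-dual Zollfrei conformal structure.
The statement also contains a correction. In the arXiv version of
\cite{Na07}, the curves cut on $P$ by the lines through $\z_0$ are required to
be round circles. Only the standard embedding has this property, so the
requirement must be dropped even near the standard structure.

The second purpose is to remove the assumptions on the foliation. Nakata asked
for other formulations in which the reduction yields non-standard Zoll
projective structures. We prove that every $\a$-surface foliation defined
outside a closed set of zero three-dimensional Hausdorff measure extends to a
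family $\cF$ as above. Hence the answer is negative for all such singular sets.
It becomes positive if one deletes an arbitrarily thin tube around a
$\b$-surface. We also prove that a pair $(S_\infty,\cF)$ exists as soon as the
union of the closed $\a$-surfaces is dense. We do not settle whether the
twistor space is $\CP^3$ when there is no closed $\a$-surface.

Our construction of disks combines automatic regularity with compactness, as
does \cite{LM10} in dimension two. The disks over a fixed disk of $\CP^2$
solve a scalar nonlinear Riemann--Hilbert problem. Global existence theorems
for such problems go back to A.~I.~Shnirelman (\cite{Sh}) and
F.~Forstneri\v{c} (\cite{Fo}). We do not use them, since we must also control
the disks as they approach $\z_0$.

The paper is arranged as follows. Section~\ref{S:pre} collects the results that
we quote. In Section~\ref{S:closed} we show that a single closed $\a$-surface
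forces the twistor space to be $\CP^3$. The main theorem
(Theorem~\ref{T:main}) and the two characterizations
(Theorems~\ref{T:fol} and~\ref{T:dense}) are stated in Section~\ref{S:main}.
They are proved in Sections~\ref{S:proof} and~\ref{S:char}. Appendix~1 treats
round curves and the uniqueness of $\z_0$, and Appendix~2 treats non-standard
Zoll projective structures.

All manifolds, metrics and foliations are $C^\infty$. The terms $\a$-surface
and $\b$-surface are used as in \cite{LM07} and \cite{Na07}.

\section{Twistor spaces and holomorphic disks}\label{S:pre}

Let $M$ be a connected oriented four-manifold with a neutral conformal
structure $[g]$; conformal factors of both signs are allowed. The totally null
planes form two families, the $\a$-planes and the $\b$-planes. Distinct planes
of one family at a point are transverse, and planes of different families meet
in a line. Each null line lies in exactly one plane of each family.

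An $\a$-surface is a surface whose tangent planes are $\a$-planes, and
similarly for $\b$. Such surfaces are totally geodesic. We take
$\b$-surfaces to be maximal, and a \emph{closed $\a$-surface} is a compact
connected embedded $\a$-surface. The structure is self-dual if and only if
every $\b$-plane is tangent to a $\b$-surface, and then the $\b$-surfaces are
projectively flat (\cite[\S3]{LM07}).

Let $p:\cZ\to M$ be the $\CP^1$-bundle of complex $\b$-planes and let $\cZ_\R$
be the circle bundle of real ones. A space-time orientation amounts to the
choice of one of the two closed disk bundles $\cZ_+\subset\cZ$ bounded by
$\cZ_\R$. We write $\cZ_+^\circ$ for its interior. If $\z$ is a fiber
coordinate, the horizontal lift of the tautological $\b$-plane is spanned by two
complex vector fields $\Gm_1,\Gm_2$ whose coefficients are holomorphic in $\z$.
Put $\cD=\langle\Gm_1,\Gm_2,\del/\del\bar\z\rangle$.

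For brevity, a \emph{Zollfrei manifold} means a connected space-time oriented
self-dual Zollfrei $(M,[g])$. Isomorphisms preserve $[g]$, the orientation and
$\cZ_+$.

\begin{thm}[LeBrun--Mason, {\cite[\S\S5, 7, 8]{LM07}}]\label{T:LM4}
A Zollfrei manifold $M$ is compact and has the following properties.
\begin{enumerate}
\item Each $\b$-surface is an embedded sphere, projectively isomorphic to the
 round one. Two distinct $\b$-surfaces meet in exactly two points. The lifted
 null geodesics are the fibers of a circle fibration of the bundle of null lines.
\item There are a compact complex threefold $Z$, a smooth totally real
 submanifold $P\cong\RP^3$ and a smooth map $q:\cZ_+\to Z$ such that
 \begin{itemize}
 \item[{\rm(q1)}] $q_*\cD\subset T^{0,1}Z$,
 \item[{\rm(q2)}] $q:\cZ_+^\circ\to Z\setminus P$ is a diffeomorphism,
 \item[{\rm(q3)}] $q:\cZ_\R\to P$ is a submersion whose fibers are the lifted
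  $\b$-surfaces.
 \end{itemize}
\item Some diffeomorphism $Z\to\CP^3$ preserves the Chern classes.
\end{enumerate}
\end{thm}

We call $(Z,P)$ the twistor space. We write $D_x=q(p^{-1}(x))$ for the
embedded holomorphic disk of $x\in M$, and $\b_\y$ for the $\b$-surface of
$\y\in P$. Thus $x\in\b_\y$ if and only if $\y\in\del D_x$.
A continuous map which is holomorphic outside a submanifold of real codimension
at least two is holomorphic. Hence (q1)--(q3) determine $(Z,P,q)$ up to
biholomorphism.

For an oriented surface $B$ with a projective structure, let $\cW_+$ be the
analogous half of $\mathbb P(TB\otimes\C)$, bounded by $\cW_\R=\mathbb P(TB)$.
Its interior is a complex surface, whose $(0,1)$-vectors are spanned by
$\del/\del\bar\z$ and the horizontal lift of the tautological line.

\begin{thm}[LeBrun--Mason, \cite{LM02}; see also \cite{LM10}]\label{T:LM2}
A compact connected oriented Zoll surface $B$ is a sphere. There are a totally
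real $N\cong\RP^2$ in $\CP^2$ and a smooth map $q_B:\cW_+\to\CP^2$ with the
following properties. It maps the interior biholomorphically onto
$\CP^2\setminus N$. It restricts to a submersion $\cW_\R\to N$ whose fibers are
the lifted geodesics. The image of each fiber of $\cW_+$ is a holomorphic disk
which generates $H_2(\CP^2,N)\cong\Z$.
\end{thm}

A \emph{real form} of $\CP^n$ is a projective image of $\RP^n$. For the round
sphere $B$ we have $N=\RP^2$, and the disks are the \emph{half-lines}, that is,
the closed halves of the complexified real lines.

Let $\Delta=\{|\l|\le1\}$. A \emph{pair} is a holomorphic vector bundle on
$\Delta$ together with a maximal totally real subbundle over $\del\Delta$. Its
\emph{sections} are the holomorphic sections with boundary values in the
subbundle. We use the following facts (\cite[Appendix~C]{MS}). A line pair of
Maslov index $k$ is isomorphic to $(\C,\l^{k/2}\R)$. Its sections are the
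polynomials $\sum_{j=0}^k a_j\l^j$ with $a_{k-j}=\bar a_j$, and there is no
nonzero section if $k<0$. Its $\bar\del$-operator is surjective if $k\ge-1$.
In particular an extension of two line pairs of index one splits. A nonzero
section $c+\bar c\l$ of such a line pair has exactly one zero, which is simple
and lies on $\del\Delta$.

\begin{thm}[Frauenfelder--Zehmisch, {\cite[Theorem~1.1]{FZ}}]\label{T:FZ}
Let $P\subset\CP^n$ be a compact totally real submanifold of dimension $n$.
A sequence of holomorphic disks in $(\CP^n,P)$ with bounded area has a
subsequence which Gromov converges to a stable tree of holomorphic disks and
spheres. The relative homotopy class is preserved in the limit.
\end{thm}

\section{Closed $\a$-surfaces}\label{S:closed}

Let $M$ be a Zollfrei manifold, $R$ the curvature tensor of $g$, and $\cY\to M$
the circle bundle of $\a$-planes. We say that an $\a$-plane is tangent to a
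null geodesic when it contains its tangent line. These planes are parallel
along the geodesic.

\begin{defn}
A subset $\cR\subset\cY$ is \emph{complete} if each $A\in\cR$ satisfies:
\begin{itemize}
\item[(a)] $R(v,w)v\in A$ for all $v,w\in A$;
\item[(b)] if $A$ is tangent to a null geodesic $c$, then all the $\a$-planes
 tangent to $c$ belong to $\cR$.
\end{itemize}
\end{defn}

The closure of a complete set is complete. The tangent planes of any family of
closed $\a$-surfaces form a complete set, since these surfaces are totally
geodesic. The next proof combines a Jacobi field argument from
\cite[\S3]{LM07} with a degree argument of the kind used in \cite{LM02}.

\begin{lem}\label{L:close}
If $\cR$ is complete, then each $A\in\cR$ is tangent to a closed $\a$-surface
whose tangent planes all belong to $\cR$. Any two points of a closed
$\a$-surface lie on a null geodesic contained in it.
\end{lem}
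\begin{proof}
Let $c$ be a geodesic tangent to $A$. By (a) and (b), a Jacobi field along $c$
with initial value $0$ and initial derivative in $A$ stays in the parallel
translates of $A$. So the exponential image of a small disk in $A$ is an
$\a$-surface with tangent planes in $\cR$. The germ of an $\a$-surface is
determined by one tangent plane. Hence the lifts of these pieces to $\cY$ fit
together into maximal connected injectively immersed surfaces. Let $\cL$ be the
one through $A$. By (b), it contains the whole lift of each null geodesic
tangent to one of its elements.

Fix an auxiliary Riemannian metric on $M$. For a unit vector $v\in A$, let
$c_v(t)\in\cL$ be the lifted null geodesic in the direction $v$, parametrized by
arc length in $M$, and let $T(v)$ be its length. By
Theorem~\ref{T:LM4}(1), $T$ is continuous. Consider $tv\mapsto c_v(t)$ on the
closed disk $0\le t\le T(v)/2$. It takes equal values at opposite boundary
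points, so it defines a continuous map $f:\RP^2\to\cL$. Since null geodesics
are embedded circles, $f^{-1}(A)$ is the origin, and $f$ is a local
homeomorphism there. Thus $f$ has degree one modulo $2$. It follows that $\cL$
is compact and that $f$ is onto.

The same argument applies at every point of $\cL$, so any two points of $\cL$
lie on a lifted geodesic. Such a lift projects injectively to $M$. Hence
$\cL\to M$ is an embedding, and both claims follow.
\end{proof}

\begin{prop}\label{P:plane}
Suppose that $M$ contains a closed $\a$-surface $\a$. Then $Z$ is biholomorphic
to $\CP^3$. Moreover:
\begin{enumerate}
\item $\a$ is a sphere, and it meets each $\b$-surface in one great circle or
 not at all;
\item $Q_\a=\bigcup_{x\in\a}D_x$ is a complex plane, and
 $N_\a=Q_\a\cap P=\{\y:\b_\y\cap\a\ne\emptyset\}$ is a totally real $\RP^2$;
\item for $x\in\a$, the disk $D_x$ generates $H_2(Q_\a,N_\a)$.
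\end{enumerate}
\end{prop}
\begin{proof}
Through each point of $\a\cap\b$ passes a null geodesic contained in both
surfaces. So $\a\cap\b$ is a union of great circles of $\b$. Two distinct ones
would cross, and at the crossing we would have $T\a=T\b$. Hence there is at
most one.

As in \cite[\S7]{Na07}, send a complex tangent line of $\a$ to the complex
$\b$-plane containing it. This identifies $\mathbb P(T\a\otimes\C)$ with
$\cZ|_\a$. It orients $\a$ and identifies $\cW_+$ with $\cZ_+|_\a$. The
identification is holomorphic in the interior, because $T\a$ is parallel along
$\a$. The geodesics of $\a$ are null geodesics of $M$, so
Theorem~\ref{T:LM2} applies to $\a$, and (1) follows.

By (1), the maps $q_\a:\cW_+\to\CP^2$ and $q|_{\cW_+}$ have the same fibers.
So $q=j\circ q_\a$ for a continuous injection $j:\CP^2\to Z$. Outside $N$ it is
a holomorphic immersion, hence it is holomorphic everywhere. By (q3),
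$q|_{\cW_\R}$ has rank two, so $dj$ maps $TN$ injectively into $TP$. Since $P$
is totally real, $dj$ is injective along $N$ as well. Thus
$Q=Q_\a=j(\CP^2)$ is a smooth divisor.

By Theorem~\ref{T:LM4}(3), $H^2(Z,\Z)$ has a generator $h$ with $h^3=1$ and
$c_1(Z)=4h$. Write $[Q]=mh$ and $h|_Q=nH$, where $H$ is the class of a line.
Then $m=h^2\cdot Q=n^2$, and adjunction gives $n(4-n^2)=3$. The only integer
solution is $n=1$. So $L=\cO(Q)$ has $c_1(L)=h$ and $L|_Q=\cO(1)$.

Consider the exact sequences
\[
 H^0(Z,L^k)\to H^0(Q,\cO(k))\to H^1(Z,L^{k-1})\to H^1(Z,L^k)\to0 .
\]
The dimension of $H^1(Z,L^k)$ is non-increasing, hence eventually constant. So
the first map is onto for large $k$, and $\dim H^0(Z,L^k)$ grows like $k^3$.
Therefore $Z$ is Moishezon and has a Hodge decomposition
(\cite[\S5]{DGMS}). Since $b_1(Z)=0$, we get $H^1(Z,\cO)=0$.

The sequence for $k=1$ now shows that $H^0(Z,L)$ has dimension four and no base
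points. It defines a map $\Phi:Z\to\CP^3$ of degree $h^3=1$. The Jacobian of
$\Phi$ is a nonzero section of $K_Z\otimes L^4$. This bundle has $c_1=0$, so it
is trivial, and the Jacobian has no zeros. Hence $\Phi$ is a biholomorphism and
$Q$ is a plane. The remaining claims follow from Theorem~\ref{T:LM2}.
\end{proof}

A line or plane through $\y\in P$ is called \emph{real at $\y$} if its tangent
space there is the complexification of a subspace of $T_\y P$. The plane $Q_\a$
is real at every point of $N_\a$. Two distinct planes which are real at $\y$
meet in a line which is real at $\y$. By (q2), if the interior of $D_x$ meets
$Q_\a$, then $x\in\a$. In particular $Q_\a$ determines $\a$.

\begin{lem}\label{L:inc}
Let $\a,\a',\a''$ be closed $\a$-surfaces. Then $Q_\a\cap Q_{\a'}$ contains a
disk $D_x$, and $Q_\a\cap Q_{\a'}\cap Q_{\a''}$ contains a point of $P$.
\end{lem}
\begin{proof}
A totally real submanifold contains no complex line. So $Q_\a\cap Q_{\a'}$ has
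a point outside $P$, and the disk $D_x$ through it has $x\in\a\cap\a'$.
Similarly there is $y\in\a\cap\a''$. By Lemma~\ref{L:close}, $x$ and $y$ lie on
a null geodesic, hence on some $\b_\y$. Then
$\y\in\del D_x\cap\del D_y$ lies on all three planes.
\end{proof}

\section{Global structure: the main theorem}\label{S:main}

\begin{defn}[\cite{Na07}]
Let $\cM$ be the set of isomorphism classes of $(M,[g],S_\infty,\cF)$, where
$(M,[g])$ is a Zollfrei manifold, $S_\infty$ is a $\b$-surface, and $\cF$ is a
family of closed $\a$-surfaces which all meet $S_\infty$ and which foliate
$M\setminus S_\infty$.
\end{defn}

\begin{defn}
Let $P\subset\CP^3$ be a totally real submanifold diffeomorphic to $\RP^3$.
A point $\z_0\in P$ is a \emph{vertex} if every line joining it to another
point of $P$ is real at $\z_0$. Let $\cT$ be the set of such pairs $(P,\z_0)$
modulo $PGL(4,\C)$.
\end{defn}

Let $\pi:\CP^3\setminus\{\z_0\}\to\CP^2$ be the projection from $\z_0$. The
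closure of $\pi(P\setminus\{\z_0\})$ always contains the real form defined by
$T_{\z_0}P$. So $\z_0$ is a vertex if and only if $\pi(P\setminus\{\z_0\})$ lies
in some real form. Lemma~\ref{L:str} shows that it then equals this real form.

The space $H_2(\CP^3,P;\R)$ is spanned by the class of a line. We say that a
relative class has \emph{degree} $d$ if it is $d/2$ times this class.

\begin{thm}\label{T:main}
The twistor space of every element of $\cM$ has $Z\cong\CP^3$. If
$S_\infty=\b_{\z_0}$, then $\z_0$ is a vertex of $P$, and
\[
 (M,[g],S_\infty,\cF)\longmapsto(P,\z_0)
\]
is a bijection from $\cM$ onto $\cT$. It has the following properties.
\begin{enumerate}
\item $M$ is the space of all holomorphic disks of degree one in $(\CP^3,P)$,
 and $\cF$ consists of all closed $\a$-surfaces which meet $S_\infty$.
\item The map $\varpi(x)=\pi(D_x)$ is a submersion from $M\setminus S_\infty$
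 onto the sphere $B$ of half-lines in $(\CP^2,\RP^2)$, and its fibers are the
 leaves. The maps $\varpi$ and $\pi$ induce the standard double fibration
 $B\leftarrow\cW_+\to\CP^2$, and $\varpi$ sends $\b$-surfaces into geodesics of
 the standard Zoll projective structure.
\end{enumerate}
\end{thm}

\begin{exmp}
Let $F$ be any smooth odd real function on $S^3$. Extend it to
$(\R^3\times\R)\setminus\{0\}$ with homogeneity one, and put
\[
 P_F=\{[\,\x:t+iF(\x,t)\,] : (\x,t)\ne0\},\qquad \z_0=[0:1].
\]
The parametrization by $\RP^3$ is injective. In the chart $\x_j=1$ its complex
Jacobian determinant is $1+i\,\del F/\del t\neq0$. Near $\z_0$ it is
$v\mapsto v/(1+iF(v,1))$. Hence $(P_F,\z_0)\in\cT$. A real form which contains
$\z_0$ and projects to $\RP^2$ has the shape $\{[\x:ct+\ell(\x)]\}$, with
$c\ne0$ and $\ell$ a complex linear form. So the Zollfrei manifold of $P_F$ is
non-standard unless $F$ is linear.
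\end{exmp}

The next two theorems show that the conditions defining $\cM$ follow from much
weaker ones. We write $\cH^k$ for Hausdorff measure with respect to any
Riemannian metric.

\begin{thm}\label{T:fol}
Let $M$ be a Zollfrei manifold, and let $K\subset M$ be closed with
$\cH^3(K)=0$. Let $\cV$ be any foliation of $M\setminus K$ by $\a$-surfaces.
Then there is $(M,[g],S_\infty,\cF)\in\cM$ such that $S_\infty\subset K$ and
$\cV$ is the restriction of the foliation defined by $\cF$. In particular $\cV$
induces the standard Zoll projective structure.
\end{thm}

The hypothesis cannot be weakened to $\cH^3(K)<\infty$. On the standard
$S^2\times S^2$ one can use the foliation of one $\b$-surface inside a ball and
that of another outside it.

\begin{thm}\label{T:dense}
A Zollfrei manifold underlies an element of $\cM$ if and only if the union of
its closed $\a$-surfaces is dense. In that case the pair $(S_\infty,\cF)$ is
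unique, unless the conformal structure is the standard one.
\end{thm}

\section{Proof of the main theorem}\label{S:proof}

We begin with the construction of the conformal structure.

\begin{prop}\label{P:TM}
Let $(P,\z_0)\in\cT$. The space $M_P$ of unparametrized holomorphic disks of
degree one in $(\CP^3,P)$ is a Zollfrei manifold with twistor space
$(\CP^3,P)$. With $S_\infty=\b_{\z_0}$ it defines an element of $\cM$ which has
properties {\rm(1)} and {\rm(2)} of Theorem~\ref{T:main}.
\end{prop}

Choose homogeneous coordinates $[z:w]$, $z\in\C^3$, such that $\z_0=[0:1]$ and
$T_{\z_0}P=\R^3$ in the chart $z/w$. Then $\pi[z:w]=[z]$. For
$\x\in S^2\subset\R^3$, identify the line $L_\x=\{[\x:w]\}$ with
$\hat\C=\C\cup\{\infty\}$ by $w$, and put $\G_\x=L_\x\cap P$. For
$b\in\R^3\setminus\{0\}$, put $Q_b=\{b\cdot z=0\}$.

\begin{lem}\label{L:str}
\begin{enumerate}
\item Near $\z_0$, in the chart $z/w$, we have
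 $P=\{(1+i\vp(v))v: v\in\R^3\}$ for a smooth real function $\vp$ with
 $\vp(0)=0$.
\item There is a smooth real line subbundle $\Lambda\subset\cO(1)|_P$ such that
 $z_1,z_2,z_3$ restrict to sections of $\Lambda$.
\item There is a smooth map $\gamma:S^2\times[0,1]\to\hat\C$ such that each
 $\gamma(\x,\cdot)$ is a regular parametrization of $\G_\x$ as a smooth Jordan
 curve, starting and ending at $\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Near $\z_0$, $P$ is a graph $v+iG(v)$ with $G=O(|v|^2)$. The vertex condition
says that $v_jG_k=v_kG_j$. So $G_1$ vanishes on $v_1=0$, and $G_1=v_1\vp$ with
$\vp$ smooth. Then $G=\vp v$, which proves (1). At each point of
$P\setminus\{\z_0\}$ the sections $z_j$ span a real line. Near $\z_0$ this line
is $\R(1+i\vp)w$, which proves (2).

Let $\hat P=\{(\x,w):w\in\G_\x\}\subset S^2\times\hat\C$. Its part with
$w\ne\infty$ is a double cover of $P\setminus\{\z_0\}$. The kernel of $d\pi$ is
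a complex line, so it meets $TP$ in dimension at most one. Hence
$\hat P\to S^2$ is a submersion on this part. Near $w=\infty$, $\hat P$ is
given by
\begin{equation}\label{E:inf}
 1/w=s\,(1+i\vp(s\x)),\qquad s\in\R\ \text{small}.
\end{equation}
So $\hat P\to S^2$ is a proper submersion. Since $S^2$ is simply connected,
each component of $\hat P$ is a circle bundle. The component containing
$S^2\times\{\infty\}$ is invariant under $(\x,w)\mapsto(-\x,-w)$. Its image and
the image of the other components are therefore disjoint compact sets covering
$P$. As $P$ is connected, there are no other components. We obtain $\gamma$
from normalized spherical arc length, measured from $\infty$ in the direction
of increasing $s$.
\end{proof}

The Maslov indices of $(\cO(1),\Lambda)$ and of $(T\CP^3,TP)$ are homomorphisms
on $H_2(\CP^3,P)$. On a line they take the values $2$ and $8$. So on a class
of degree $d$ they are $d$ and $4d$. In particular degrees are integers.

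\begin{lem}\label{L:types}
Every nonconstant holomorphic disk in $(\CP^3,P)$ has positive degree. A disk
of degree one is embedded, meets $P$ only along its boundary, and is of one of
the following types:
\begin{itemize}
\item[{\rm(I)}] it avoids $\z_0$, and $\pi$ maps it diffeomorphically onto a
 half-line;
\item[{\rm(II)}] it is the closure of a component of $L_\x\setminus\G_\x$ for
 some $\x$.
\end{itemize}
Conversely, every closure as in {\rm(II)} is a disk of degree one.
\end{lem}
\begin{proof}
Let $u$ be a nonconstant disk of degree $d$. Trivialize
$u^*(\cO(1),\Lambda)$ as $(\C,\l^{d/2}\R)$ and write $u=[z(\l):w(\l)]$. The
$z_j$ are sections of this pair and are not all zero. Hence $d\ge0$.

If $d=0$, then $z$ is a real constant, which we may take to be $\x\in S^2$.
Then $w$ is a holomorphic function with boundary values in a compact subarc of
$\G_\x\setminus\{\infty\}$. Such an arc does not separate $\C$, so $w$ is
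constant by the open mapping theorem. This is a contradiction.

If $d=1$, then $z=a+\bar a\l$ with $0\ne a\in\C^3$. If $a\wedge\bar a\ne0$,
then $z$ has no zeros and $[z]$ parametrizes a half-line. Its interior contains
no real points, and we have type (I).

Otherwise $z=(c+\bar c\l)\x$ with $\x\in S^2$. Then $u$ maps $\Delta$ to $L_\x$
and $\del\Delta$ to $\G_\x$. The point $\infty$ has exactly one preimage, which
lies on $\del\Delta$, and $du\ne0$ there. The number of preimages is constant
on each component of $L_\x\setminus\G_\x$. Counting near $\infty$, we find
that it is one on one component and zero on the other. So $u$ is a Riemann map
onto a component. It is a diffeomorphism of the closures, since $\G_\x$ is
smooth.

Conversely, along such a Riemann map the section $\x\cdot z$ has a single zero,
which is simple and lies on the boundary. Hence $d=1$.
\end{proof}

\begin{lem}\label{L:normal}
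The normal pair $\nu$ of a disk $D$ of degree one is isomorphic to
$(\C^2,\l^{1/2}\R^2)$. If $D\subset Q_b$, then $\nu'=TQ_b/TD$ is a subpair of
index one.
\end{lem}
\begin{proof}
By Lemma~\ref{L:types}, $D$ lies in some $Q_b$. Along $Q_b$, the derivative of
$b\cdot z$ is a surjection $T\CP^3\to\cO(1)$ with kernel $TQ_b$. It maps $TP$
into $\Lambda$, and onto $\Lambda$ because $TP$ spans $T\CP^3$ over $\C$. We
obtain an exact sequence of pairs
\begin{equation}\label{E:ext}
 0\longrightarrow\nu'\longrightarrow\nu\longrightarrow
 (\cO(1),\Lambda)|_D\longrightarrow0 .
\end{equation}
The index of $\nu$ is $4-2=2$ and the last term has index one. So $\nu'$ has
index one, and the sequence splits.
\end{proof}

Thus every disk of degree one is Fredholm regular, and the parametrized ones
form a smooth manifold of dimension seven (\cite{MS}). Since the disks are
embedded, $\operatorname{Aut}(\Delta)$ acts freely and properly. Hence $M_P$ is
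a four-manifold. It carries a universal disk bundle $\cU\to M_P$ with a smooth
evaluation map $q:\cU\to\CP^3$. The tangent space at the disk $D_x$ is the
space of sections of $\nu$:
\begin{equation}\label{E:tan}
 T_xM_P\cong\{v(\l)=a+\bar a\l : a\in\C^2\}.
\end{equation}

\begin{lem}\label{L:cpt}
$M_P$ is compact.
\end{lem}
\begin{proof}
We first bound the area for the Fubini--Study form $\omega$. A disk of type
(II) lies in a line, so we need only consider type (I). Since $H^2(P;\R)=0$,
we have $\omega|_P=d\sigma$. The quantity
$\int_D\omega-\int_{\del D}\sigma$ depends only on the degree. It therefore
suffices to bound $\int_{\del D}\sigma$.

Pull $\sigma$ back by the smooth map $(\x,t)\mapsto[\x:\gamma(\x,t)]$ from
$S^2\times[0,1]$ to $P$. Integrating its $dt$-component in $t$, we write the
pullback as $df+\sigma'$, where $f$ is smooth and $\sigma'$ has no
$dt$-component. The boundary of $D$, traversed twice, lifts to a loop
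$(\x(\theta),t(\theta))$ in $S^2\times(0,1)$. Here $\x(\theta)$ runs
monotonically once around a great circle. Hence
\[
 \Big|\,2\int_{\del D}\sigma\Big|=\Big|\oint\sigma'\Big|\le2\pi\sup|\sigma'| ,
\]
independently of $D$.

Now apply Theorem~\ref{T:FZ} to a sequence in $M_P$. The degrees of the
components of the limit add up to one. A nonconstant sphere has degree at least
two, and a nonconstant disk has degree at least one. So exactly one component
is nonconstant, and it is a disk. By stability every end of the tree is
nonconstant, so there are no other components. The subsequence therefore
converges smoothly after reparametrization.
\end{proof}

\begin{lem}\label{L:ev}
The map $q$ is a diffeomorphism from the interior $\cU^\circ$ onto
$\CP^3\setminus P$. It restricts to a fiber bundle $\del\cU\to P$ with fiber
$S^2$. In particular $M_P$ is connected and simply connected.
\end{lem}
\begin{proof}
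By (\ref{E:tan}), $v\mapsto v(\l)$ is an isomorphism onto $\nu_\l$ if $|\l|<1$.
It is onto the real subspace if $|\l|=1$. So $q$ is a local diffeomorphism on
$\cU^\circ$ and a submersion $\del\cU\to P$. Since $\cU$ is compact and
$q^{-1}(P)=\del\cU$, both maps are proper.

The first map is therefore a covering of $\CP^3\setminus P$. This space is
connected and simply connected, as $P$ has codimension three. A point of
$L_\x\setminus\G_\x$ lies on exactly one disk of type (II) and on none of type
(I). So the covering has one sheet.

The second map is a fiber bundle. Its fiber over $\z_0$ is the compact surface
of disks of type (II). The oriented tangent of the boundary at $\z_0$ gives a
continuous bijection from this surface onto $S^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:TM}]
We first define the conformal structure, in the manner of \cite{LM07}. Call
$v\in T_xM_P$ null if it has a zero. By (\ref{E:tan}), this is the null cone
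of the neutral quadratic form $i\,a\wedge\bar a$. The planes
$\{v:v(\l)=0\}$, $|\l|=1$, form one of its two families of null planes. They
depend smoothly on the point of $\del\cU$ and determine the cone. So we have a
smooth neutral conformal structure. It has a global representative because
$M_P$ is simply connected. We orient $M_P$ so that these planes are the
$\b$-planes.

The complexified tangent space consists of the polynomials $a+a'\l$. For
$\l\in\Delta$, those vanishing at $\l$ form a complex $\b$-plane. This
identifies $\cU$, holomorphically on each fiber, with one half of $\cZ$. We
take this half as $\cZ_+$.

The fibers of $q:\del\cU\to P$ project to embedded spheres in $M_P$, whose
tangent planes are the planes $\{v:v(\l)=0\}$. So every $\b$-plane is tangent
to a $\b$-surface, and the structure is self-dual. Each $\b$-surface is a
projectively flat sphere. Its developing map is a covering of $\RP^2$, so it is
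projectively the round sphere. Every null geodesic lies in a $\b$-surface, and
is therefore an embedded circle. Thus $M_P$ is a Zollfrei manifold.

Conditions (q2) and (q3) hold by Lemma~\ref{L:ev}. The $(1,0)$-part of
$q_*\Gm_j$ is holomorphic along each fiber of $\cZ_+$. It vanishes on the
boundary by (q3), hence identically. This gives (q1), so the twistor space is
$(\CP^3,P)$.

Next put $\a_b=\{x:D_x\subset Q_b\}$. On each $D_x$, the form $b\cdot z$ is a
section of a line pair of index one. If it vanishes at an interior point, it
vanishes identically. Thus $q^{-1}(Q_b\setminus P)=\cU^\circ|_{\a_b}$. The set
$Q_b\cap P$ is a surface, so $Q_b\setminus P$ is a connected four-manifold.
By Lemma~\ref{L:ev}, $\a_b$ is a compact connected embedded surface. Its tangent
vectors are the sections of $\nu'$. They are all null, and they span a plane
which meets each $\b$-plane in a line. Hence $\a_b$ is a closed $\a$-surface.
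It meets $S_\infty$, because $Q_b$ contains disks of type (II).

Let $\cF=\{\a_b\}$. If a closed $\a$-surface meets $S_\infty$, its plane is
real at $\z_0$, so it is one of the $\a_b$. This proves property (1).

The set $M_P\setminus S_\infty$ consists of the disks of type (I). On it
$\varpi(x)=\pi(D_x)$ is smooth, and it is onto $B$ because $q$ is onto. Its
derivative is the map on sections induced by the surjection in (\ref{E:ext}).
This sequence splits, so $\varpi$ is a submersion. The set
$\a_b\setminus S_\infty$ is the union of the fibers over the two halves of the
line $b\cdot z=0$. It has two components by Proposition~\ref{P:plane}(1), so
these fibers are connected. Hence $\cF$ foliates $M_P\setminus S_\infty$ and the
leaves are the fibers of $\varpi$.

Finally, $\pi$ identifies $D_x$ with the half-line $\varpi(x)$. This gives a
map $\Pi:\cZ_+|_{M_P\setminus S_\infty}\to\cW_+$ over $\varpi$ with
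$q_B\circ\Pi=\pi\circ q$. For $\y\ne\z_0$, $\varpi$ sends
$\b_\y\setminus S_\infty$ into the geodesic of $B$ given by $\pi(\y)\in\RP^2$.
This proves property (2).
\end{proof}

We now turn to the other direction.

\begin{prop}\label{P:MT}
Let $M$ be a Zollfrei manifold with twistor space $(\CP^3,P)$, and let $\z_0$ be
a vertex of $P$. Suppose that at least two closed $\a$-surfaces meet
$\b_{\z_0}$. Then $x\mapsto D_x$ is an isomorphism $M\to M_P$.
\end{prop}
\begin{proof}
The planes of the two surfaces meet in a line which is real at $\z_0$, that is,
in some $L_\x$. By Lemma~\ref{L:inc}, it contains a disk $D_x$. This disk is
embedded with boundary $\G_\x$, so it has degree one. Since $M$ is connected,
all the $D_x$ have degree one.

We obtain a smooth map $M\to M_P$, covered by a map $\cZ_+\to\cU$ which is
biholomorphic on the fibers and commutes with the maps to $\CP^3$. By (q2) and
Lemma~\ref{L:ev}, the latter map is a diffeomorphism of the interiors. Hence
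$M\to M_P$ is a diffeomorphism. It preserves $\b$-surfaces by (q3), so it is
conformal and preserves the orientation. On each fiber, the map
$\cZ_+\to\cU$ agrees on the boundary with the map induced by the derivative on
complex $\b$-planes. Both are holomorphic, so they agree everywhere. Thus the
space-time orientation is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(M,[g],S_\infty,\cF)\in\cM$ and $S_\infty=\b_{\z_0}$. By
Proposition~\ref{P:plane}, $Z\cong\CP^3$. Let $\y\ne\z_0$ be a point of $P$.
The family $\cF$ covers $\b_\y\setminus S_\infty$, and each member meets $\b_\y$
in at most a great circle. So at least two members meet $\b_\y$. Their planes
contain $\y$ and are real at $\z_0$. Hence the line $\z_0\y$ is real at $\z_0$,
and $\z_0$ is a vertex.

By Proposition~\ref{P:MT}, $M\cong M_P$. The family $\cF$ consists of some of
the $\a_b$. It covers $M\setminus S_\infty$, so it consists of all of them. Thus
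the map $\cM\to\cT$ is injective. It is surjective and has the stated
properties by Proposition~\ref{P:TM}.
\end{proof}

\section{Foliations with small singular set and families of $\a$-surfaces}
\label{S:char}

We first prove Theorem~\ref{T:fol}. Call $\y\in P$, and also $\b_\y$,
\emph{generic} if $\cH^1(\b_\y\cap K)=0$. We have $\cH^4(\cZ_\R|_K)=0$. By
Eilenberg's inequality (\cite[2.10.25]{Fe}) applied to $q$, almost every $\y$ is
generic. Hence the $\b$-planes tangent to generic $\b$-surfaces are dense in
$\cZ_\R$.

We also write $\cV$ for the tangent plane field of the foliation. On
$\b\setminus K$ the line field $T\b\cap\cV$ is smooth. Its integral curves are
null geodesics, hence arcs of great circles of $\b$.

\begin{lem}\label{L:pencil}
If $\b$ is generic, all these great circles pass through one pair of antipodal
points $\pm e$.
\end{lem}
\begin{proof}
Identify $\b$ with the unit sphere. Let $\rho(s)$ be a short arc in
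$\b\setminus K$ transverse to the line field, and let $\tau(s)$ be a unit vector
spanning the line field at $\rho(s)$. Put
$c_s(t)=\rho(s)\cos t+\tau(s)\sin t$. This curve is an integral curve until it
meets $K$.

The Jacobian of $(s,t)\mapsto c_s(t)$ has the form $J_0(s)\cos t+J_1(s)\sin t$
with $J_0\ne0$. Its first positive zero $T(s)$ is smooth in $s$. Put
$e(s)=c_s(T(s))$. On $0\le t<T(s)$ the map is a local diffeomorphism, so the
preimage of $K$ there is $\cH^1$-null. Thus for almost every $s$, the arc
$c_s([0,T(s)))$ avoids $K$.

For such $s$ we have $e(s)\in K$. Otherwise the closed arc and all nearby arcs
would be integral curves. The map would then be the flow of a nonvanishing
vector field applied to a transversal, and its Jacobian could not vanish at
$T(s)$. Since $K$ is closed, $e(s)\in K$ for all $s$. A connected $\cH^1$-null
set is a point, so $e(s)$ is constant.

Any two of the circles determine $\pm e$. So this pair is locally constant on
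$\b\setminus K$. A closed $\cH^1$-null set does not disconnect the sphere, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fol}]
Let $\cR$ be the closure of $\cV$ in $\cY$. We claim that it is complete.
Condition (a) holds because the leaves are totally geodesic. Let $c$ be a null
geodesic which is tangent to $\cV$ at one point and lies in a generic
$\b$-surface. By Lemma~\ref{L:pencil}, it is tangent to $\cV$ on a dense subset
of $c$. So all the $\a$-planes tangent to $c$ belong to $\cR$. Every geodesic
tangent to an element of $\cR$ is a limit of such geodesics, and (b) follows.

The compact set $\cR$ projects onto $M$. By Lemma~\ref{L:close}, we get a family
$\mathcal A$ of closed $\a$-surfaces which covers $M$ and is tangent to $\cV$
outside $K$. In particular $Z\cong\CP^3$. Call the $Q_\a$ with
$\a\in\mathcal A$ the planes of $\mathcal A$.

Let $\y$ be generic, and suppose that $\a\in\mathcal A$ meets $\b_\y$. The great
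circle $\a\cap\b_\y$ is not contained in $K$, so it passes through the point $e$
of Lemma~\ref{L:pencil}. Thus every plane of $\mathcal A$ through $\y$ contains
$D_e$. There are at least two such planes, since $\mathcal A$ covers $\b_\y$.
Hence they all contain one line $l_\y$, and $\y\in l_\y$.

If $\y$ and $\y'$ are generic, some $\a\in\mathcal A$ contains a point of
$\b_\y\cap\b_{\y'}$. Then $Q_\a$ contains $l_\y$ and $l_{\y'}$, so these lines
meet. A family of pairwise intersecting lines is coplanar or concurrent. Ours is
not coplanar, because the generic points are dense in $P$ and $P$ lies in no
plane. So all the $l_\y$ pass through one point $\z_0$.

Choose $l_\y\ne l_{\y'}$. Take two planes of $\mathcal A$ through $l_\y$, and a
third through $l_{\y'}$ which does not contain $l_\y$. Their only common point
is $\z_0$, so $\z_0\in P$ by Lemma~\ref{L:inc}. Each $l_\y$ is the intersection
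of two planes which are real at $\z_0$, so it is real at $\z_0$. By density,
$\z_0$ is a vertex.

Propositions~\ref{P:MT} and~\ref{P:TM} now give $(S_\infty,\cF)$ with
$S_\infty=\b_{\z_0}$. Every member of $\mathcal A$ which meets a generic
$\b$-surface has $\z_0$ on its plane, so it belongs to $\cF$. Hence $\cV$ agrees
with the foliation of $\cF$ on a dense subset of $M\setminus(K\cup S_\infty)$,
and so on all of it. Through each point of $S_\infty$ pass members of $\cF$ with
different tangent planes. The plane field of $\cF$ therefore has no continuous
extension to that point, and $S_\infty\subset K$.
\end{proof}

Next we prove Theorem~\ref{T:dense}. Suppose that the union of the closed
$\a$-surfaces of $M$ is dense. Applying Lemma~\ref{L:close} to the closure of
the set of their tangent planes, we see that they cover $M$. In particular
$Z\cong\CP^3$. Any two $\b$-surfaces meet, so any two points of $P$ lie on some
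$Q_\a$.

\begin{lem}\label{L:cone}
Suppose that $D_{x_0}$ is not contained in a line. Let $\a_0$ be a closed
$\a$-surface through $x_0$, and put $Q_0=Q_{\a_0}$, $N_0=N_{\a_0}$. Then $Q_0$
has homogeneous coordinates $[s_1:s_2:w]$ such that $\z_0=[0:0:1]\in N_0$ and
$[s_1:s_2]$ is real on $N_0\setminus\{\z_0\}$.
\end{lem}
\begin{proof}
For $x$ near $x_0$, the disk $D_x$ is not contained in a line. So there is
exactly one closed $\a$-surface $\a(x)$ through $x$. Its plane
$Q(x)=\{f_x=0\}$ is spanned by three points of $D_x$, so we may choose the
linear form $f_x$ smoothly in $x$.

The map $x\mapsto Q(x)$ is constant along each $\a(x)$. Conversely, if its
derivative vanishes on $v\in T_xM$, then the variation of $D_x$ in the direction
$v$ is tangent to $Q(x)$. By (q2) this gives $v\in T_x\a(x)$. So the planes
$T_x\a(x)$ are the kernels of a derivative of constant rank, and they depend
smoothly on $x$.

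For $v\in T_{x_0}M$, put $s_v=(\del_vf)|_{Q_0}$. These linear forms make up a
real vector space of dimension two. Let $s_1,s_2$ be a basis. The image
$\Lambda_0=df_{x_0}(TP)$ is a real line subbundle of $\cO(1)|_{N_0}$,
isomorphic to $TP/TN_0$.

We claim that $s_v$ takes values in $\Lambda_0$ on $N_0$. Let $\y\in N_0$, and
choose $y\in\a_0$ with $\y\in\del D_y$. By Lemma~\ref{L:close},
$y=\exp_{x_0}(a)$ for some $a\in T_{x_0}\a_0$. Let $x(t)$ be a curve with
initial velocity $v$, and extend $a$ smoothly to $a(t)\in T_{x(t)}\a(x(t))$.
Then $y(t)=\exp_{x(t)}a(t)$ lies in $\a(x(t))$. Choose a smooth curve
$\y(t)\in\del D_{y(t)}$ with $\y(0)=\y$. Differentiating
$f_{x(t)}(\y(t))=0$ gives $s_v(\y)=-df_{x_0}(\dot\y(0))\in\Lambda_0$, as
claimed.

Since $N_0$ is not contained in a line, $s_1$ and $s_2$ are also independent
over $\C$. The bundle $\Lambda_0$ is nontrivial, because $P$ is orientable and
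$N_0\cong\RP^2$ is not. By the Borsuk--Ulam theorem, $s_1$ and $s_2$ have a
common zero $\z_0\in N_0$. Complete them to a basis by a form $w$.
\end{proof}

\begin{lem}\label{L:vertex}
The point $\z_0$ of Lemma~\ref{L:cone} is a vertex of $P$.
\end{lem}
\begin{proof}
Suppose not. Since $P\setminus Q_0$ is dense in $P$, there is
$\y\in P\setminus Q_0$ such that the line $\z_0\y$ is not real at $\z_0$. The
planes $Q_\a$ through $\y$ cover $N_0$, and at most one of them contains $\z_0$.
The others cut $Q_0$ in lines $\{w=\ell(s_1,s_2)\}$. Let $\cS$ be the set of
these linear forms $\ell$. Their lines cover $N_0$ outside at most one line, so
they cover a dense subset of $N_0$. This subset accumulates at $\z_0$, so $\cS$
is unbounded. Changing $w$, we may assume that $0\in\cS$.

By Lemma~\ref{L:inc}, any two of the lines meet in a point of
$N_0\setminus\{\z_0\}$. So for $\ell,\ell'\in\cS$, the form $\ell-\ell'$
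vanishes on a nonzero real vector. Regard the forms as real linear maps
$\R^2\to\C$, that is, as real $2\times2$ matrices. Then $\det(\ell-\ell')=0$, so
$\cS$ spans a totally null subspace for the quadratic form $\det$. Hence either
\begin{itemize}
\item[(i)] $\cS\subset c\,(\R^2)^*$ for some nonzero $c\in\C$, or
\item[(ii)] $\cS\subset\C\,m$ for some nonzero real form $m\in(\R^2)^*$.
\end{itemize}

In case (ii), our planes belong to the pencil whose axis joins $\y$ to the point
$\{m=w=0\}$. The coefficient $\kappa$ in $\ell=\kappa m$ is a projective
parameter on this pencil. The planes are real at $\y$. A line meets a real form
of $\CP^2$ in at most a circle, so the values of $\kappa$ lie on a circle in
$\hat\C$. This circle contains $0$, and it contains $\infty$ because $\cS$ is
unbounded. So (i) holds in this case too.

By (i) and density, $N_0$ is contained in the real form
$\{[s:ct]:s\in\R^2,\ t\in\R\}$, and hence equals it. By
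Proposition~\ref{P:plane}(3), $D_{x_0}$ generates $H_2(Q_0,N_0)$, so it has the
area of a half-line. Its double under Schwarz reflection is then a curve of
degree one. This contradicts the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
For an element of $\cM$, the family $\cF$ covers a dense set. Conversely,
suppose that the union of the closed $\a$-surfaces is dense. If some disk $D_x$
is not contained in a line, then $P$ has a vertex by Lemma~\ref{L:vertex}.
Otherwise take any $\z_0\in P$. Each $\y\ne\z_0$ in $P$ lies with $\z_0$ on some
$\del D_x$. The line containing $D_x$ is real at $\z_0$, so $\z_0$ is a vertex.

The closed $\a$-surfaces cover $\b_{\z_0}$, so at least two of them meet it.
Propositions~\ref{P:MT} and~\ref{P:TM} give the pair $(S_\infty,\cF)$.
Uniqueness follows from Theorem~\ref{T:main}(1) and
Proposition~\ref{P:rigid}(2) below.
\end{proof}

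\section{Appendix 1: round curves and uniqueness of the vertex}

The first part of the next proposition shows that the roundness condition of
\cite{Na07} leaves only the standard element of $\cT$.

\begin{prop}\label{P:rigid}
Let $(P,\z_0)\in\cT$. Then $P$ is a real form of $\CP^3$ in each of the
following cases:
\begin{enumerate}
\item every $\G_\x$ is a round circle in $L_\x$;
\item $P$ has a second vertex.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Each $\G_\x\setminus\{\infty\}$ is a straight line in $\C$. As $s\to0$ in
(\ref{E:inf}), we have $|\operatorname{Re}w|\to\infty$ and
$\operatorname{Im}w\to-d\vp_0(\x)$. So this line is $\R-i\,d\vp_0(\x)$. After
replacing $w$ by $w+i\,d\vp_0(z)$, we get $P=\RP^3$.

(2) After a real linear change of $z$ and adding a multiple of $z_1$ to $w$, we
may assume that the second vertex is $[1:0:0:0]$. Then $[z_2:z_3:w]$ maps the
rest of $P$ onto a real form of $\CP^2$. This real form contains $[0:0:1]$, and
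$[z_2:z_3]$ is real on it. So it is $\{[\x_2:\x_3:ct+\ell(\x_2,\x_3)]\}$ with
$\x_2,\x_3,t$ real. Replace $w$ by $(w-\ell)/c$. Then both $[z]$ and
$[z_2:z_3:w]$ are real on $P$. Hence every point of $P$ with
$(z_2,z_3)\ne0$ is real. These points are dense, so $P=\RP^3$.
\end{proof}

\section{Appendix 2: non-standard Zoll projective structures}

Here we show that non-standard projective structures do occur when the singular
set is allowed to be a tube. We use the perturbation theory of \cite{LM02} and
\cite{LM07}. For an embedding close to the standard one, it deforms the
half-lines into a smoothly close family of disks. This family contains all
nearby disks and defines the corresponding Zoll or Zollfrei structure.

\begin{prop}
Let $O$ be a neighborhood of a $\b$-surface $S$ in the standard
$S^2\times S^2$. Let $(B,[\nabla])$ be the Zoll projective structure of an
embedding $N\subset\CP^2$ which is sufficiently close to $\RP^2$. Then there
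are a self-dual Zollfrei structure on $S^2\times S^2$, an open set $U$
containing the complement of $O$, and a surjective submersion $\varpi:U\to B$
whose fibers are $\a$-surfaces and which sends $\b$-surfaces into geodesics of
$[\nabla]$.
\end{prop}
\begin{proof}
Let $S$ correspond to $\z_0=[0:1]\in\RP^3$. Choose an open set $U$ with
$\overline U\cap S=\emptyset$ which contains the complement of $O$ and the
sphere $\Sigma$ of half-lines in the plane $w=0$. The half-lines parametrized by
$\overline U$ avoid a closed ball $V$ around $\z_0$.

Write $N$ as the image of $\RP^2$ under the time-one flow of a small vector
field. Lift this field to $\CP^3\setminus\{\z_0\}$ by a fixed connection, and
cut it off in a smaller ball around $\z_0$. Its time-one flow moves $\RP^3$ to
a nearby submanifold $P$ with $\pi(P\setminus V)\subset N$. Give
$S^2\times S^2$ the Zollfrei structure of $P$.

For $x\in U$, the disk $D_x$ avoids $V$. So $\pi(D_x)$ is a disk in
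$(\CP^2,N)$ close to a half-line, that is, a point $\varpi(x)\in B$. The map
$\varpi$ is $C^1$-close to the standard one. Hence it is a submersion, and it
maps $\Sigma$ diffeomorphically onto $B$. The tangent vectors of its fibers are
the sections of the kernel of $d\pi$ in the normal pair of $D_x$. This is a
subpair of index $2-1=1$, so the fibers are $\a$-surfaces, as in the proof of
Proposition~\ref{P:TM}. Finally, $\varpi$ sends $\b_\y\cap U$ into the geodesic
given by $\pi(\y)\in N$.
\end{proof}

\end{document}
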